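# A sharp $\ell_p$ theory of PCA and spectral clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\ell_p$ theory of Abbe, Fan and Wang approximates eigenvectors of a hollowed Gram matrix by linear functionals of that matrix. It assumes incoherence, restricts the condition number, and caps $p$ at the signal-to-noise ratio (SNR). We prove a non-asymptotic version for every $p\in[2,\infty]$. The two structural assumptions are replaced by one necessary condition: the deleted signal diagonal is smaller than the eigengap. The remainder is of second order in the noise, and examples show that its size cannot be improved. We then remove the eigengap for shrunken principal component scores. As a consequence, spectral clustering attains the minimax misclassification exponent, with the exact constant, for $K$ isotropic Gaussian clusters with arbitrary centers and unequal sizes. This holds in any dimension once the SNR dominates $n/n_{\min}$, where $n_{\min}$ is the smallest cluster size.

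## 1 Introduction

### 1.1 Overview

The accuracy of a spectral method depends on how individual rows of an eigenvector matrix behave. Consider samples $x_j=\bar x_j+z_j$, $j\in[n]$, with data matrix $X=\bar X+Z$. Let $\bar G=\bar X\bar X^\top$ and $G=\mathcal H(XX^\top)$, where $\mathcal H$ sets the diagonal to zero. Let $(U,\Lambda)$ and $(\bar U,\bar\Lambda)$ be corresponding groups of eigenpairs of $G$ and $\bar G$. Abbe, Fan and Wang (2022), abbreviated AFW, proved that up to rotation
$$U\approx G\bar U\bar\Lambda^{-1},\tag{1.1}$$
with error $o(\|\bar U\|_{2,p})$ in the $\ell_{2,p}$ norm. Their theorem needs incoherent signals, a condition number $\kappa\ll n^{1/4}$, and $p$ at most of the order of the SNR.

We show that (1.1) is governed by two numbers. The first, $\gamma$, compares the noise with the eigengap and does not involve the larger eigenvalues outside or inside the group. The second, $\beta$, compares the deleted diagonal with the eigengap. When both are below an absolute constant, we bound each row of the remainder in every moment, and hence the remainder in every $\ell_{2,p}$ norm (Theorem 2.1). Proposition 2.3 gives matching lower bounds.

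Many mixture models have no usable eigengap. Theorem 2.4 is an entrywise bound that needs none and keeps the exact sub-Gaussian constant. It yields sharp error exponents for $K$ clusters (Theorems 3.1 and 3.2). AFW asked for these constants and for weaker regularity conditions. We answer both questions for a slight variant of their algorithm.

### 1.2 A canonical example

Let $x_j=y_j\mu+z_j$ with $y_j=\pm1$ and $z_j\sim N(0,I_d)$. Put $\mathrm{SNR}=\|\mu\|^4/(\|\mu\|^2+d/n)$ and suppose $1\ll\mathrm{SNR}\ll n$. Here $\bar u=y/\sqrt n$ and $\bar\lambda=n\|\mu\|^2$. Let $u$ be the leading eigenvector of $G$, signed so that $u^\top\bar u\ge0$. For $2\le p\le n$, Theorem 2.1 gives
$$\|u-G\bar u/\bar\lambda\|_p\le C\frac{\sqrt p}{\mathrm{SNR}}\|\bar u\|_p\tag{1.2}$$
with probability at least $1-Ce^{-p}$.

If $d\ge n\|\mu\|^2$ and $C\le p\le cn$, the reverse inequality holds with a smaller constant and with probability at least $e^{-Cp}$. So the exact range for the conclusion of AFW is $p\ll\mathrm{SNR}^2$, whereas they cover $p\lesssim\mathrm{SNR}$. In particular, (1.1) holds in $\ell_\infty$ as soon as $\mathrm{SNR}\gg\sqrt{\log n}$, far below the threshold for exact recovery.

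### 1.3 Related work

Bounds in $\ell_{2,\infty}$ for hollowed PCA and HeteroPCA appear in Cai et al. (2021), Agterberg et al. (2022) and Yan et al. (2021). They carry logarithms and powers of $\kappa$. Zhou and Chen (2023) remove $\kappa$ by a different algorithm, assuming independent noise entries and keeping logarithms. Wang (2024) obtains $\kappa$-free bounds for the ordinary SVD under i.i.d. Gaussian noise.

The closest result to Theorem 2.1 is the row-wise expansion of Huang and Gu (2025), who already identified the second-order size of the remainder. They treat signals of rank exactly $r$, with Gaussian or locally dependent noise. Their small parameter involves the largest singular value. Their failure probability $e^{-t}$ requires $t\gg\log\log n$, and both their hypotheses and their remainder contain logarithms. Theorem 2.1 has none of these restrictions.

For isotropic Gaussian mixtures with separation $\Delta$, Löffler et al. (2021) and Zhang and Zhou (2022) obtain the sharp exponent under conditions that force $\Delta^2\gg d/n$. In all dimensions, Ndaoud (2022) and AFW settle two symmetric clusters. Giraud and Verzelen (2019) obtain the exponent up to a constant by semidefinite programming when $\mathrm{SNR}\gtrsim n/n_{\min}$. Chen and Yang (2021a) find the exact recovery threshold for $K\lesssim\log n/\log\log n$ equal clusters.

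Huang and Gu (2025) obtain sharp exponents for anisotropic mixtures under spectral conditions on the centers. For anisotropic noise their covariance-aware method can have a better exponent than ours. Huang and Gu (2026) analyze a soft-thresholded SVD by cutting the spectrum into separated blocks, which our argument avoids.

### 1.4 Organization of the paper

Section 2 states the perturbation results and Section 3 applies them to mixtures. Section 4 explains the proofs and Section 5 lists open problems. Complete proofs are in the appendices.

### 1.5 Notation

The norm $\|\cdot\|$ is the Euclidean, Hilbert or operator norm. The $i$-th row of $A$ is $A_i$, and $\|A\|_{2,p}=(\sum_i\|A_i\|^p)^{1/p}$. The letters $c,C$ denote positive absolute constants that may change between lines. We write $a\ll b$ if $a/b\to0$. A random vector $z$ is *$S$-sub-Gaussian* if $\mathbb Ee^{\langle u,z\rangle}\le e^{\langle Su,u\rangle/2}$ for all $u$. For invertible $H$, $\operatorname{sgn}(H)=H(H^\top H)^{-1/2}$.

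## 2 Main results

### 2.1 Basic setup

The samples lie in a real separable Hilbert space. The signals $\bar x_j$ are deterministic, with no restriction on their rank.

**Assumption 1.** The $z_j$ are independent, and $z_j$ is $\Sigma_j$-sub-Gaussian for a positive semidefinite trace-class operator $\Sigma_j$.

Let $\Pi$ be the projection onto the span of the signals, and set
$$\sigma^2=\max_j\|\Sigma_j\|,\quad \sigma_0^2=\max_j\|\Pi\Sigma_j\Pi\|,\quad h=\max_j\|\Sigma_j\|_{\rm HS},\quad \bar b=\max_j\|\bar x_j\|^2 .$$
Let $(\lambda_k,u_k)$ and $(\bar\lambda_k,\bar u_k)$ be the eigenpairs of $G$ and $\bar G$ in decreasing order, with $\bar\lambda_{n+1}=0$. Fix $s\ge0$ and $r\ge1$ with $s+r\le n$. The matrices $U,\Lambda,\bar U,\bar\Lambda$ collect the pairs numbered $s+1,\dots,s+r$, and $H=U^\top\bar U$. With $k$ ranging over $\{s,s+r\}\setminus\{0\}$, define
$$\bar\Delta=\min_k(\bar\lambda_k-\bar\lambda_{k+1}),\qquad \gamma=\max_k\frac{\sigma_0\sqrt{n\bar\lambda_k}+\sqrt n\,h+n\sigma^2}{\bar\lambda_k-\bar\lambda_{k+1}},\qquad\beta=\frac{\bar b}{\bar\Delta},\qquad \delta=\sqrt{\gamma^2+\beta}.$$
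We measure row $i$ by its ridge leverage $\ell_i$, defined by
$$\ell_i^2=[\bar G(\bar G+\bar\lambda_{s+r}I)^{-1}]_{ii}.$$
Always $\|\bar U_i\|^2/2\le\ell_i^2\le\beta$. If $s=0$ and $\operatorname{rank}\bar X=r$, then also $\ell_i\le\|\bar U_i\|$.

Lemma A.1 defines an event $\Omega$ with $\mathbb P(\Omega)\ge1-Ce^{-n}$ on which a few norms of $Z$ have their usual size. We write $\|V\|_{(q)}=(\mathbb E\|V\|^q1_\Omega)^{1/q}$.

### 2.2 $\ell_{2,p}$ analysis of eigenspaces

Take $\alpha=0$ for eigenvectors and $\alpha=1$ for principal component scores. Define
$$L=\mathcal H(ZX^\top)\bar U\bar\Lambda^{\alpha/2-1},$$
$$R^{(1)}=U\Lambda^{\alpha/2}\operatorname{sgn}(H)-G\bar U\bar\Lambda^{\alpha/2-1},\qquad R^{(2)}=U\Lambda^{\alpha/2}\operatorname{sgn}(H)-\bar U\bar\Lambda^{\alpha/2}-L.$$

**Theorem 2.1.** *There are absolute constants $c,C$ such that the following holds under Assumption 1 whenever $\delta\le c$. Write $C_\alpha=C\bar\lambda_{s+1}^{\alpha/2}$.*

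*(a) For every $i\in[n]$ and $q\ge1$, with $\xi=\sqrt{(r+q)/n}$,*
$$\|L_i\|_{(q)}\le C_\alpha\gamma\xi,\qquad\|R^{(1)}_i\|_{(q)}\le C_\alpha(\delta^2\ell_i+\delta\gamma\xi),$$
$$\|R^{(2)}_i\|_{(q)}\le C_\alpha\big(\delta^2\ell_i+(\gamma+\beta+\ell_i)\gamma\xi\big).$$

*(b) For every $p\in[2,\infty]$ and $t\ge1$, let $\varepsilon=\gamma\sqrt{1+(\min\{p,\log n\}+t)/r}$. With probability at least $1-3e^{-t}-Ce^{-n}$,*
$$\|L\|_{2,p}\le C_\alpha\varepsilon\|\bar U\|_{2,p},\qquad \max_{k=1,2}\|R^{(k)}\|_{2,p}\le C_\alpha\big(\delta^2\|\ell\|_p+\delta\varepsilon\|\bar U\|_{2,p}\big).$$

If $s=0$ and $\operatorname{rank}\bar X=r$, the eigenvector remainder is at most $C\delta(\delta+\varepsilon)\|\bar U\|_{2,p}$. For every $p$, this is smaller by a factor of order $\delta$ than the bound $(1+\varepsilon)\|\bar U\|_{2,p}$ on the terms that are kept. For incoherent signals, the hypothesis on $\beta$ allows $\kappa$ up to order $n/r$.

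To compare with AFW, put $\kappa=\bar\lambda_1/\bar\Delta$ and $\mu_0=\max\{1,\sqrt{n\bar b/(r\bar\lambda_1)}\}$. Their Theorem 2.1 assumes a common $\Sigma$ and a parameter $\gamma_0$ with
$$\kappa\mu_0\sqrt{r/n}\le\gamma_0\ll(\kappa\mu_0)^{-1},\qquad \sqrt n\max\{(\kappa\sigma^2/\bar\Delta)^{1/2},\,h/\bar\Delta\}\lesssim\gamma_0.\tag{2.1}$$

**Corollary 2.2.** *Assume (2.1) and $2\le p\lesssim n$. For each fixed $A>0$ and all large $n$, with probability at least $1-Ce^{-Ap}$,*
$$\max_{k=1,2}\|R^{(k)}\|_{2,p}\lesssim_A\gamma_0^2\big(\mu_0\sqrt\kappa+\sqrt{p/r}\big)\,\bar\lambda_{s+1}^{\alpha/2}\|\bar U\|_{2,p}.$$

Thus the four approximations of AFW hold for $p\ll r\gamma_0^{-4}$, and not only for $p\lesssim(\mu_0\gamma_0)^{-2}$. Their additional hypothesis $\kappa^{3/2}\gamma_0\ll1$ for the scores is not needed. Their remaining assertion, $\|U\|_{2,p}\lesssim\|\bar U\|_{2,p}$, follows from the bound on $L$.

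### 2.3 Sharpness

A condition $\gamma\lesssim1$ is needed in the minimax sense. Under i.i.d. Gaussian noise, the minimax $\sin\Theta$ error for low-rank signals has order $\min\{\gamma,1\}$ (Cai and Zhang, 2018). The following examples, with $\alpha=0$, concern the remainder.

**Proposition 2.3.** *(a) In the setting of Section 1.2, suppose $d\ge n\|\mu\|^2$. For large $n$ and $C\le p\le cn$,*
$$\mathbb P\big(\|R^{(1)}\|_p\ge c\gamma^2\sqrt p\,\|\bar u\|_p\big)\ge e^{-Cp},\qquad\text{where }\gamma^2\asymp1/\mathrm{SNR}.$$

*(b) Let $\bar x_j=(\sqrt M,y_j)$ with $M>1$, $y_j=\pm1$ and $\sum_jy_j=0$. Take $s=0$ and $r=2$, so that $\kappa=M$ and $\beta=(M+1)/n$. If $Z=0$, then $\|R^{(1)}\|_{2,p}\ge\beta\|\bar U\|_{2,p}/\sqrt2$ for all $p$.*

*(c) If instead $z_j\sim N(0,\sigma^2I_2)$ in (b), with $\sigma\le1$, then each row of $R^{(1)}-R^{(2)}$ has a Gaussian coordinate with standard deviation of order $\gamma\sqrt{\beta/n}$.*

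So the terms $\gamma^2\xi$, $\beta\ell_i$ and $\sqrt\beta\gamma\xi$ all occur. Part (b) also shows that (1.1) can fail unless $\beta\to0$, even without noise.

### 2.4 Extension to signals without an eigengap

We allow two choices of Gram matrix. In both, $C_0$ is a large absolute constant.

- **(H)** Assumption 1 holds, $G=\mathcal H(XX^\top)$, and $\nu=C_0(n\sigma^2+\sqrt nh+\bar b)$.
- **(V)** The $z_j$ are i.i.d. $N(0,\Sigma)$, $G=XX^\top-\operatorname{tr}(\Sigma)I$, and $\nu=C_0(n\sigma^2+\sqrt nh)$.

Let $A=(G-\tau I)_+$ be the positive part of $G-\tau I$. The threshold $\tau$ may depend on the data in any way.

**Theorem 2.4.** *Fix $i$ and $w\in\mathbb R^n$ with $w_i=0$. Set*
$$\tilde\ell_i=\min_{v:\,v_i=0}\Big\{\|v\|+\frac{\|\bar x_i-\bar X^\top v\|}{\sqrt\nu}\Big\},\qquad V=\sigma^2\big(\|\bar X^\top w\|+C\sqrt\nu\|w\|\big)^2+h^2\|w\|^2.$$
*In either case (H) or (V), for all $t\ge1$,*
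$$\mathbb P\Big(\Omega,\ |\tau|\le\nu,\ \big|(Aw)_i-\langle\bar x_i,X^\top w\rangle\big|>6\nu\tilde\ell_i\|w\|+t\sqrt V\Big)\le Ct^4e^{-t^2/2}.$$

For comparison, the linear statistic satisfies $(Gw)_i-\langle\bar x_i,X^\top w\rangle=\langle z_i,X^\top w\rangle$. Under $N(0,I_d)$ noise its variance is $\|\bar X^\top w\|^2+d\|w\|^2$. This is asymptotic to $V$ when $\nu\|w\|^2\ll\|\bar X^\top w\|^2$, so thresholding then costs nothing in the exponent.

## 3 Mixture models

### 3.1 Sub-Gaussian mixture model

Let $x_j=\mu_{y_j}+z_j$ with labels $y_j\in[K]$ and $K\ge2$. Cluster $a$ is the set $\mathcal C_a$, of size $n_a$. Write $\Delta_{ab}=\|\mu_a-\mu_b\|$, $\Delta=\min_{a\ne b}\Delta_{ab}$, and
$$\mathrm{SNR}_{ab}=\frac{\Delta_{ab}^4}{4\sigma^2\Delta_{ab}^2+4h^2(1/n_a+1/n_b)},\qquad\mathrm{SNR}=\min_{a\ne b}\mathrm{SNR}_{ab}.$$
For two equal symmetric Gaussian clusters this is the SNR of Section 1.2. The loss $\mathcal M(\hat y,y)$ is the fraction of wrong labels, minimized over permutations of $[K]$.

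The algorithm has three steps.

1. Form the shrunken scores $\hat X\in\mathbb R^{n\times K}$, with columns $\sqrt{\lambda_k-\lambda_{K+1}}\,u_k$ and rows $\hat x_j$. They do not change when $G$ is shifted, so in case (V) one simply uses $XX^\top$.
2. Choose $K$ seeds in one of two ways.
   - In case (H), take the centers of any constant-factor approximate $k$-means solution for the $\hat x_j$.
   - In case (V), take an integer $n_0\le n_{\min}/2$ with $n_0\asymp n_{\min}$. Let $r_j$ be the radius of the smallest ball around $\hat x_j$ containing at least $n_0$ of the points. Discard the $n_0$ points with the largest $r_j$. Pick $K$ of the others by farthest-first traversal (Gonzalez, 1985).
3. Assign every point to its nearest seed, and run $\lceil\log n\rceil$ Lloyd iterations on the $\hat x_j$.

**Theorem 3.1.** *Let $n_{\min}\to\infty$. Assume $n_{\min}\Delta^2\gg K\nu$ in case (H), or $n_{\min}\Delta^2\gg\nu$ in case (V). Then*
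$$\mathbb E\mathcal M(\hat y,y)\le e^{-(1-o(1))\,\mathrm{SNR}/2}+Ce^{-n}.$$
*In particular, if $\mathrm{SNR}\ge(2+\epsilon)\log n$ for a fixed $\epsilon>0$, then $\mathbb P(\mathcal M(\hat y,y)=0)\to1$.*

Nothing is assumed about the rank or the spectrum of the centers. AFW assume bounded $K$, balanced clusters, a well-conditioned Gram matrix of centers, and $\max_a\|\mu_a\|\lesssim\Delta$. These conditions together with $\mathrm{SNR}\to\infty$ imply our hypothesis in case (H). In case (V), the distance between centers may be arbitrarily large.

### 3.2 Gaussian mixture model

Now let $z_j\sim N(0,I_d)$. Fix sizes $n_1\le\dots\le n_K$ summing to $n$, and put
$$S_*=\frac{\Delta^4}{4\Delta^2+4d(1/n_1+1/n_2)}.$$
Let $\Theta$ consist of all centers at mutual distance at least $\Delta$, together with all labelings whose cluster sizes are within $\lceil n_1/S_*\rceil$ of $n_1,\dots,n_K$.

**Theorem 3.2.** *If $n_1\to\infty$, $n_1\Delta^2\gg n+\sqrt{nd}$ and $S_*\le n$, then*
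$$\inf_{\hat y}\sup_\Theta\mathbb E\mathcal M(\hat y,y)=e^{-(1+o(1))S_*/2},$$
*and the algorithm above, in case (V), attains this rate.*

The separation condition is equivalent to $S_*\gg n/n_1$. For equal clusters it reads $\Delta^2\gg K+\sqrt{K^2d/n}$. When $d\ge n\ge K^2$, this matches the low-degree computational barrier of Even et al. (2024) up to logarithmic factors.

## 4 Proof ideas

### 4.1 Removing the condition number

The norm $\|G-\bar G\|$ grows with $\bar\lambda_1$, so we do not use it. We absorb the noise $Z\Pi$ into the signal, as Zhou and Chen (2023) do, and pass to a symmetric dilation. There the perturbation is comparable to $\gamma+\beta$ times the gap between singular values.

One row of the resolvent then satisfies a pair of exact linear equations, (B.5) and (B.6). Solving them leaves terms that are linear in $z_i$ with independent coefficients. This is a form of the leave-one-out method of Abbe et al. (2020) and AFW. All estimates concern a single row, so no union bound is needed.

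### 4.2 Leave-one-out analysis without a gap

Without a gap, deleting one sample may rotate the eigenvectors completely. However, a divided-difference identity of Daleckii–Krein type writes $(Aw)_i$ exactly as $g^\top\phi(G')w$. Here $G'$ omits sample $i$, and $g$ is the deleted column.

The function $\phi$ depends on $z_i$, but it is always monotone with values in $[0,1]$. Hence $\phi(G')$ is a convex combination of nested spectral projections of $G'$, which are independent of $z_i$. A maximal inequality along these projections finishes the proof.

## 5 Discussion

Three questions remain open. For non-Gaussian or heteroscedastic noise, our separation condition has an extra factor $K$, which enters only through the seeding and the basin of Lloyd's iterations. For anisotropic noise, we do not claim that the exponent in Theorem 3.1 is optimal. Finally, the condition on $\beta$ is necessary for hollowed PCA, but a method that imputes the diagonal might satisfy an analogue of Theorem 2.1 without it.

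## Appendix A. Useful facts

Write $Z_0=Z\Pi$, $Z_1=Z(I-\Pi)$ and $Y=\bar X+Z_0$. We identify the range of $\Pi$ with $\mathbb R^m$, where $m\le n$.

**Lemma A.1.** *(i) If $z$ is $S$-sub-Gaussian, then $\mathbb P(\|z\|>\sqrt{\operatorname{tr}S}+\sqrt{2t\|S\|})\le e^{-t}$. If $\operatorname{rank}S\le r$, then $(\mathbb E\|z\|^q)^{1/q}\le C\sqrt{\|S\|(r+q)}$.*

*(ii) For fixed $v\in\mathbb R^n$ and $B\in\mathbb R^{n\times r}$,*
$$\big(\mathbb E\|v^\top\mathcal H(Z_1Z_1^\top)B\|^q\big)^{1/q}\le C\|v\|\|B\|\big(h\sqrt{r+q}+\sigma^2(r+q)\big).$$

*(iii) Let $\Omega$ be the event that*
$$\|Z_0\|\le C\sigma_0\sqrt n,\qquad\|\mathcal H(Z_1Z_1^\top)\|\le C(\sqrt nh+n\sigma^2),$$
$$\max_i\|Z\Sigma_i^{1/2}\|\le h+C\sigma^2\sqrt n,\qquad\max_i\|Z\Sigma_i\Pi\|\le C\sigma^3\sqrt n,$$
*and, in case (V), also $\max_j\big|\|z_j\|^2-\operatorname{tr}\Sigma\big|\le C(\sqrt nh+n\sigma^2)$. Then $\mathbb P(\Omega)\ge1-Ce^{-n}$.*

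*Proof.* Part (i) follows from Hsu et al. (2012, Theorem 2.1), extended to Hilbert space by finite-dimensional projections.

Part (ii) is a Hanson–Wright inequality; compare Chen and Yang (2021b). Let $M=\mathcal H(vw^\top)$ with unit vectors $v,w$, so that $\|M\|\le\|M\|_F\le1$. By decoupling (Vershynin, 2018, Chapter 6),
$$\mathbb E\exp\Big(\theta\sum M_{jk}\langle z_j,z_k\rangle\Big)\le\mathbb E\exp\Big(4\theta\sum M_{jk}\langle z_j,z_k'\rangle\Big)$$
for an independent copy $z'$. Replacing first $z$ and then $z'$ by Gaussian vectors with covariances $\Sigma_j$ can only increase the right side. The resulting Gaussian chaos has the block operator $(M_{jk}\Sigma_j^{1/2}\Sigma_k^{1/2})$, with Hilbert–Schmidt norm at most $h$ and operator norm at most $\sigma^2$. So the expectation is at most $e^{C\theta^2h^2}$ for $|\theta|\le c/\sigma^2$. The same holds for the vectors $(I-\Pi)z_j$. A net of the sphere of $\mathbb R^r$ gives (ii).

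Nets of the sphere of $\mathbb R^n$ give the second bound in (iii). The first and fourth follow from nets and sub-Gaussian tails, since $m\le n$.

For the third, $\Sigma_i^{1/2}z_j$ is $S$-sub-Gaussian with $\operatorname{tr}S\le h^2$, $\|S\|\le\sigma^4$ and $\|S\|_{\rm HS}\le\sigma^2h$. By (i), the diagonal entries of $Z\Sigma_iZ^\top$ are at most $(h+C\sigma^2\sqrt n)^2$. By the argument for the second bound, its off-diagonal part has norm at most $C(\sqrt n\sigma^2h+n\sigma^4)$. The last bound is the weighted chi-square inequality of Laurent and Massart (2000, Lemma 1). Each estimate can be made to fail with probability at most $Ce^{-3n}$, which absorbs the unions over $i$ and $j$. ∎

Let $\Omega_i$ be the event that the same bounds hold with row $i$ of $Z$ deleted. It contains $\Omega$ and is independent of $z_i$. We use the decomposition
$$G=YY^\top+W.\tag{A.1}$$
In the hollowed case, $W=\mathcal H(Z_1Z_1^\top)-D$ with $D=\operatorname{diag}(\|\Pi x_j\|^2)$, and $\|D\|\le2\bar b+2\|Z_0\|^2$. In case (V), $W=Z_1Z_1^\top-\operatorname{tr}(\Sigma)I$. In both cases, on $\Omega$,
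$$\|W\|\le\nu,\qquad\|Z_0\|^2\le\nu.\tag{A.2}$$

## Appendix B. Proof of Theorem 2.1 and Corollary 2.2

### B.1 The contour and the dilation

Let $\bar\omega_k=\bar\lambda_k^{1/2}$, $g_k=(\bar\omega_k-\bar\omega_{k+1})/2$ and $c_k=(\bar\omega_k+\bar\omega_{k+1})/2$. Thus $\bar\lambda_k-\bar\lambda_{k+1}=4g_kc_k$.

Let $\Gamma$ be the positively oriented rectangle with left side on $\operatorname{Re}\omega=c_{s+r}$ and horizontal sides on $\operatorname{Im}\omega=\pm\bar\omega_{s+1}$. If $s\ge1$ and $\bar\omega_s\le3\bar\omega_{s+1}$, put its right side on $\operatorname{Re}\omega=c_s$ and set $g=g_s$ there. Otherwise put its right side on $\operatorname{Re}\omega=2\bar\omega_{s+1}$. Set $g=g_{s+r}$ wherever $g$ has not yet been defined.

Let $\rho=\rho(\omega)$ be the distance from $\omega$ to $\{0,\pm\bar\omega_1,\dots,\pm\bar\omega_n\}$. On a side through $c_k$ we have $\rho^2=g_k^2+(\operatorname{Im}\omega)^2$. On the other sides $\rho\ge\bar\omega_{s+1}$. Therefore, on $\Gamma$,
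$$g\le\rho\le|\omega|,\qquad\bar\omega_{s+r}/2\le|\omega|\le3\bar\omega_{s+1},\qquad\oint_\Gamma\frac g{\rho^2}|d\omega|\le C.\tag{B.1}$$
The definitions of $\gamma$ and $\beta$ give
$$\sigma_0\sqrt n\le4\gamma g,\qquad\sqrt nh+n\sigma^2\le4\gamma g|\omega|,\qquad\bar b\le4\beta g|\omega|.\tag{B.2}$$

Define the $(n+m)\times(n+m)$ matrices
$$\mathcal L=\begin{pmatrix}0&\bar X\\\bar X^\top&0\end{pmatrix},\quad\mathcal E=\begin{pmatrix}W/\omega&Z_0\\Z_0^\top&0\end{pmatrix},\quad\bar{\mathcal R}=(\omega-\mathcal L)^{-1},\quad\mathcal R=(\omega-\mathcal L-\mathcal E)^{-1}.$$
Transposes below carry no complex conjugation. On $\Omega$, (B.2) gives $\|D\|/|\omega|\le C\delta^2g$ and
$$\|\mathcal E\|\le C(\gamma+\beta)g\le\rho/2.$$
Hence $\|\bar{\mathcal R}\|\le1/\rho$ and $\|\mathcal R\|\le2/\rho$. By the Schur complement formula and (A.1), the upper left block of $\mathcal R$ is $\mathcal R_{11}=\omega(\omega^2-G)^{-1}$.

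The matrix $\omega-\mathcal L-\theta\mathcal E$ is invertible for all $\theta\in[0,1]$. So no eigenvalue of $(\bar X+\theta Z_0)(\bar X+\theta Z_0)^\top+\theta W$ equals $\omega^2$ for $\omega\in\Gamma$. By continuity in $\theta$, the poles of $\mathcal R_{11}$ inside $\Gamma$ are exactly $\lambda_{s+1}^{1/2},\dots,\lambda_{s+r}^{1/2}$. Thus
$$U\Lambda^{\alpha/2}U^\top=\frac1{\pi\mathrm i}\oint_\Gamma\omega^\alpha\mathcal R_{11}\,d\omega,\qquad\|UU^\top-\bar U\bar U^\top\|\le C(\gamma+\beta).\tag{B.3}$$
The second statement uses $\|\mathcal R-\bar{\mathcal R}\|\le C(\gamma+\beta)g/\rho^2$ and (B.1).

### B.2 One row of the resolvent

Fix $i$, and let $e$ be the $i$-th coordinate vector of $\mathbb R^{n+m}$. A superscript $(i)$ means that row $i$ is set to zero. Then
$$\mathcal Ee=\mathcal E_{ii}e+f,\qquad f=\begin{pmatrix}Z_1^{(i)}z_i/\omega\\\Pi z_i\end{pmatrix}.$$
On $\Omega$ we have $\|f\|\le C\gamma g$ and $|\mathcal E_{ii}|\le C\delta^2g$.

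Let $\mathcal E'$ be $\mathcal E$ with row and column $i$ set to zero, and let $\mathcal R'=(\omega-\mathcal L-\mathcal E')^{-1}$. These do not depend on $z_i$. On $\Omega_i$ they satisfy the same norm bounds as $\mathcal E$ and $\mathcal R$. Put
$$\mathcal U=\begin{pmatrix}\bar U\\0\end{pmatrix},\qquad\text{so that}\qquad\bar{\mathcal R}\mathcal U=\begin{pmatrix}\omega\bar U\\\bar X^\top\bar U\end{pmatrix}(\omega^2-\bar\Lambda)^{-1}.\tag{B.4}$$

We need two probabilistic estimates for complex matrices $B=\binom{B_1}{B_2}$ with $r$ columns. In both, real and imaginary parts are treated separately.

**(P1)** *If $B$ is a function of $(z_j)_{j\ne i}$ and $\|B\|\le M$ on $\Omega_i$, then $\|f^\top B\|_{(q)}\le C\gamma g\xi M$.*

Indeed, $f^\top B=z_i^\top(Z_1^{(i)\top}B_1/\omega+B_2)$. On $\Omega_i$,
$$\|Z_1^{(i)}\Sigma_i^{1/2}\|\le\|Z^{(i)}\Sigma_i^{1/2}\|+\sigma\|Z_0^{(i)}\|\le h+C\sigma^2\sqrt n.$$
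So, given the other samples, $f^\top B$ is sub-Gaussian with scale at most $M[(h+C\sigma^2\sqrt n)/|\omega|+\sigma_0]\le CM\gamma g/\sqrt n$. Apply Lemma A.1(i).

**(P2)** *If $v$ and $B$ are deterministic, then $\|v^\top\mathcal EB\|_{(q)}\le Cg(\gamma\xi+\delta^2)\|v\|\|B\|$.*

Take $\|v\|=\|B\|=1$. The term with $D$ contributes $C\delta^2g$. The two terms with $Z_0$ contribute $C\sigma_0\sqrt{r+q}\le C\gamma g\xi$ by Lemma A.1(i). The term with $\mathcal H(Z_1Z_1^\top)$ contributes $C\gamma g\xi$. This follows from Lemma A.1(ii) if $q\le n$, and from the norm bound on $\Omega$ if $q>n$.

Now let $v=\bar{\mathcal R}\mathcal Le$, so that $\omega e^\top\bar{\mathcal R}=e^\top+v^\top$. We have
$$\bar\omega_k+|\omega|\le|\omega-\bar\omega_k|+2|\omega|\le3|\omega-\bar\omega_k|\,|\omega|/\rho,$$
and $(\bar\omega_k+|\omega|)^2\ge(\bar\lambda_k+\bar\lambda_{s+r})/4$. Expanding in eigenvectors of $\mathcal L$ gives
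$$\|v\|^2\le\sum_k\frac{\bar u_k(i)^2\,\bar\lambda_k}{|\omega-\bar\omega_k|^2}\le\Big(\frac{6\ell_i|\omega|}\rho\Big)^2.$$

Consider the row vectors $S=e^\top\mathcal R\mathcal U$, $\bar S=e^\top\bar{\mathcal R}\mathcal U$ and $T=e^\top\mathcal E\mathcal R\mathcal U$. The identity $\mathcal R=\bar{\mathcal R}+\bar{\mathcal R}\mathcal E\mathcal R$ gives
$$\omega(S-\bar S)=T+v^\top\mathcal E\mathcal R\mathcal U.\tag{B.5}$$
Next, $\mathcal E-\mathcal E'=fe^\top+ee^\top\mathcal E$. Inserting $\mathcal R=\mathcal R'+\mathcal R'(\mathcal E-\mathcal E')\mathcal R$ into $T=\mathcal E_{ii}S+f^\top\mathcal R\mathcal U$ gives
$$T=f^\top\mathcal R'\mathcal U+(\mathcal E_{ii}+f^\top\mathcal R'f)\,S+(f^\top\mathcal R'e)\,T.\tag{B.6}$$

Work on $\Omega$. By (B.4), $\|\bar S\|\le\sqrt2\,\ell_i/\rho$. Since $\|\mathcal E\mathcal R\|\le1$, equation (B.5) gives $\|S\|\le(C\ell_i+\|T\|)/\rho$. Substituting into (B.6),
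$$\|T-f^\top\mathcal R'\mathcal U\|\le C\frac g\rho\big(\delta^2\ell_i+(\gamma+\beta)\|T\|\big).\tag{B.7}$$
For small $\delta$ this implies $\|T\|\le2\|f^\top\mathcal R'\mathcal U\|+C\delta^2\ell_i$. By (P1), $\|T\|_{(q)}\le C(\gamma\xi+\delta^2\ell_i)$.

Set
$$\eta=\delta^2\ell_i+(\gamma+\beta+\ell_i)\gamma\xi.$$
Use (B.7) again, together with (P1) for $B=(\mathcal R'-\bar{\mathcal R})\mathcal U$, whose norm is at most $C(\gamma+\beta)g/\rho^2$. This gives
$$\|T-f^\top\bar{\mathcal R}\mathcal U\|_{(q)}\le C\eta g/\rho.$$
For the last term of (B.5), write $\mathcal E\mathcal R=\mathcal E\bar{\mathcal R}+\mathcal E\mathcal R\mathcal E\bar{\mathcal R}$. Apply (P2) to the first part and norm bounds to the second:
$$\|v^\top\mathcal E\mathcal R\mathcal U\|_{(q)}\le C\frac{\ell_i|\omega|}\rho\cdot\frac g\rho(\gamma\xi+\delta^2).$$
Since $|\omega|\ge\rho$, we conclude that
$$\|S-\bar S-\omega^{-1}f^\top\bar{\mathcal R}\mathcal U\|_{(q)}\le C\eta\,g/\rho^2.\tag{B.8}$$

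### B.3 Integration

By (B.4), $f^\top\bar{\mathcal R}\mathcal U=z_i^\top(Z_1^{(i)}+\bar X)^\top\bar U(\omega^2-\bar\Lambda)^{-1}$. Multiply the expression in (B.8) by $\omega^\alpha/(\pi\mathrm i)$ and integrate over $\Gamma$. Residues, Minkowski's inequality, (B.1) and (B.3) give
$$\big\|(U\Lambda^{\alpha/2}H)_i-(\bar U_i+\tilde L)\bar\Lambda^{\alpha/2}\big\|_{(q)}\le C_\alpha\eta,\qquad\tilde L=z_i^\top(Z_1^{(i)}+\bar X)^\top\bar U\bar\Lambda^{-1}.$$

Write $\bar\lambda=\bar\lambda_{s+r}$. Then $\sigma_0\sqrt{n/\bar\lambda}\le\gamma$, $(\sqrt nh+n\sigma^2)/\bar\lambda\le\gamma$ and $\bar b/\bar\lambda\le\beta$. As in (P1), and since $\|\bar X^\top\bar U\bar\Lambda^{-1}\|=\bar\lambda^{-1/2}$, we get $\|\tilde L\|_{(q)}\le C\gamma\xi$.

By (B.3), $\|I-H^\top H\|\le C(\gamma+\beta)^2$. So replacing $H$ by $\operatorname{sgn}(H)=H(H^\top H)^{-1/2}$ costs at most $C_\alpha(\gamma+\beta)^2(\ell_i+\gamma\xi)$, which is of order at most $C_\alpha\eta$.

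It remains to compare the linear terms. First,
$$[\mathcal H(ZX^\top)\bar U\bar\Lambda^{-1}]_i-\tilde L=z_i^\top Z_0^{(i)\top}\bar U\bar\Lambda^{-1}-\langle z_i,\bar x_i\rangle\bar U_i\bar\Lambda^{-1}.$$
By Lemma A.1(i), its $(q)$-norm is at most $C(\gamma^2\xi+\sqrt\beta\,\ell_i\gamma\xi)$. This proves the bounds on $L_i$ and $R_i^{(2)}$. Second,
$$[G\bar U-\bar U\bar\Lambda-\mathcal H(ZX^\top)\bar U]_i\,\bar\Lambda^{-1}=\big(\bar x_i^\top Z^{(i)\top}\bar U-\|\bar x_i\|^2\bar U_i\big)\bar\Lambda^{-1}.\tag{B.9}$$
Its $(q)$-norm is at most $C(\sqrt\beta\gamma\xi+\beta\ell_i)$. Since $\ell_i\le\sqrt\beta\le\delta$, part (a) follows.

For (b), let $V$ be one of the three matrices. If $p\le\log n$, take $q=\max\{p,t\}$. Minkowski's inequality gives $\|\,\|V\|_{2,p}\|_{(q)}\le(\sum_i\|V_i\|_{(q)}^p)^{1/p}$. By Markov's inequality, $e$ times this bound holds on $\Omega$, except with probability $e^{-q}$.

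If $p>\log n$, take $q=t+\log n$. Then $\|V_i\|\le e\|V_i\|_{(q)}$ for all $i$ on $\Omega$, except with probability $e^{-t}$. In both cases we finish with $n^{1/p}\sqrt{r/n}\le\|\bar U\|_{2,p}$. ∎

*Proof of Corollary 2.2.* Under (2.1) we have $\gamma\lesssim\gamma_0$, $\beta\le\kappa\mu_0^2r/n\le\gamma_0^2$ and $\ell_i\le\mu_0\sqrt{\kappa r/n}$. So $\|\ell\|_p\le\mu_0\sqrt\kappa\|\bar U\|_{2,p}$. Apply Theorem 2.1(b) with $t=\max\{Ap,1\}$.

If $t>n$, first pad the sample with zero vectors to size $\lceil t\rceil=O(n)$. This leaves the eigenpairs with positive eigenvalues unchanged, and it changes $\gamma$ by a bounded factor. ∎

## Appendix C. Proof of Proposition 2.3

In (b), $G=\bar G-(M+1)I$ and $\bar\Lambda=\operatorname{diag}(Mn,n)$. So $R^{(1)}=(M+1)\bar U\bar\Lambda^{-1}$, whose second column is $\beta\bar u_2$.

In (c), $\gamma\asymp\sigma$. The second coordinate of (B.9) is Gaussian with standard deviation of order $\sigma\sqrt{M+1}/n$.

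For (a), conjugating by signs lets us take all $y_j=1$. The hypotheses give $d\gg n$, $\gamma\asymp\sqrt{nd}/\bar\lambda$ and $\beta=1/n\ll\gamma^2$. On $\Omega$, the matrix $E=G-\bar G$ satisfies $\|E\|\le C\gamma\bar\lambda$.

Primes denote deletion of the last sample. Write $u=(u',u_n)$, let $\lambda=\lambda_1$, and let $g=X'x_n$. Let $(\theta,v)$ be the top eigenpair of $G'$, with $v^\top\bar u'\ge0$. On $\Omega$, the other eigenvalues of $G'$ and the norm $\|g\|$ are $O(\gamma\bar\lambda)$. By the Davis–Kahan theorem, $\|u-\bar u\|+\|v-\bar u'\|=O(\gamma)$, and so $|u_n|=O(\gamma)$.

**Step 1: $u_n$ is close to $g^\top v/\bar\lambda$.** The eigenvector equations are $(\lambda-G')u'=u_ng$ and $\lambda u_n=g^\top u'$. The first gives $u'=av+u_nw$, where $w\perp v$, $\|w\|=O(\gamma)$ and $a=1-O(\gamma^2)$. The second then gives
$$a\,g^\top v=u_n(\lambda-g^\top w),\qquad g^\top w=O(\gamma^2\bar\lambda).$$
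Also $\lambda-\bar\lambda=\bar u^\top Eu/\bar u^\top u=\bar u^\top E\bar u+O(\gamma^2\bar\lambda)$.

Let $1\le t\le n$. By Lemma A.1, (A.1) and Theorem 2.1, the bounds
$$|\bar u^\top E\bar u|\le C\bar\lambda(\gamma^2+\gamma\sqrt{t/n}),\qquad|u_n|\le C(1+\gamma\sqrt t)/\sqrt n$$
and the event $\Omega$ hold together with probability at least $1-Ce^{-t}$. In that case
$$|u_n-g^\top v/\bar\lambda|\le C\gamma^2\sqrt{t/n}\,\Big(t^{-1/2}+\gamma+\frac1{\gamma\sqrt n}+\sqrt{t/n}\Big).\tag{C.1}$$

**Step 2: $\|v-\bar u'\|\ge c\gamma$ with probability tending to one.** Let $P$ project onto the orthogonal complement of $\bar u'$. Then $PG'\bar u'=P(G'-\theta)(\bar u'-v)$ has norm at most $C\bar\lambda\|v-\bar u'\|$. On the other hand,
$$PG'\bar u'=PZ'(X'^\top\bar u')-P\operatorname{diag}\big(\|x_j\|^2-d-\|\mu\|^2\big)\bar u'.$$
The Gaussian matrix $PZ'$ is independent of $X'^\top\bar u'$. So with probability tending to one, the first term has norm at least $\sqrt{nd}/4$ and the second is $O(\sqrt{d\log n})$. This proves the claim.

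**Step 3: conclusion.** Given the first $n-1$ samples, $g^\top(v-\bar u')/\bar\lambda$ is Gaussian with standard deviation $\|X'^\top(v-\bar u')\|/\bar\lambda$. With probability tending to one, the smallest singular value of $Z_1'$ is at least $\sqrt d/2$. By Step 2, the standard deviation is then at least $c\gamma^2/\sqrt n$.

For large $t$, any Gaussian variable exceeds $\sqrt t$ standard deviations in absolute value with probability at least $e^{-0.6t}$. The bracket in (C.1) is as small as we wish for $C\le t\le cn$ and large $n$. Since $R_n^{(1)}=(u_n-g^\top v/\bar\lambda)+g^\top(v-\bar u')/\bar\lambda$, we get
$$\mathbb P\big(\Omega,\ |R^{(1)}_n|\ge c\gamma^2\sqrt{t/n}\big)\ge\tfrac12e^{-0.6t}-Ce^{-t}\ge e^{-t}.$$
Take $t=p$ and let $F=\|R^{(1)}\|_p^p1_\Omega$. By exchangeability, $\mathbb EF\ge n(c\gamma^2\sqrt{p/n})^p$. By Theorem 2.1(a) with $q=2p$, $\mathbb EF^2\le n^2(C\gamma^2\sqrt{p/n})^{2p}$. The Paley–Zygmund inequality gives $\mathbb P(F\ge\mathbb EF/2)\ge e^{-Cp}$, which proves (a). ∎

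## Appendix D. Proof of Theorem 2.4

Primes denote deletion of sample $i$. The off-diagonal part of column $i$ of $G$ is $g=X'x_i$. We regard vectors that vanish at $i$ as elements of $\mathbb R^{n-1}$. We work on $\Omega\cap\{|\tau|\le\nu\}$, where $G\succeq-\nu I$ and $G'\succeq-\nu I$.

### D.1 An exact identity

Let $F(\lambda)=(\lambda-\tau)_+$. Let $F[\lambda,\theta]$ be the slope of its chord between $\lambda$ and $\theta$, or its right derivative if $\lambda=\theta$. Define
$$\phi(\theta)=\sum_ju_j(i)^2F[\lambda_j,\theta].$$
Since $F$ is convex with slopes in $[0,1]$, the function $\phi$ is nondecreasing with values in $[0,1]$.

If $G'v=\theta v$, then $Gv=\theta v+\langle g,v\rangle e_i$. Hence $(\lambda_j-\theta)\langle u_j,v\rangle=\langle g,v\rangle u_j(i)$, and
$$(F(G)v)_i=\sum_ju_j(i)\big(F(\lambda_j)-F(\theta)\big)\langle u_j,v\rangle=\langle g,v\rangle\phi(\theta).$$
By linearity, $(Aw)_i=g^\top\phi(G')w$. With $\psi=1-\phi$, this becomes
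$$(Aw)_i-\langle\bar x_i,X^\top w\rangle=-\bar x_i^\top Y'^\top\psi(G')w+\langle z_i,X'^\top\phi(G')w\rangle.\tag{D.1}$$

### D.2 The signal term

The number $1-F[\lambda,\theta]$ is a chord slope of the concave function $\min\{\cdot,\tau\}$. Over $\lambda\ge-\nu$ it is largest at $\lambda=-\nu$. So $(\theta+\nu)\psi(\theta)\le2\nu$ for $\theta\ge-\nu$. Since $Y'Y'^\top=G'-W'\preceq G'+\nu I$, we obtain
$$\|Y'^\top\psi(G')\|\le\sqrt{2\nu},\qquad\|Y'Y'^\top\psi(G')\|\le4\nu.$$
For any $v$ with $v_i=0$, write $\bar x_i=Y'^\top v+(\bar x_i-\bar X^\top v-Z_0'^\top v)$. Using $\|Z_0'\|\le\sqrt\nu$ and optimizing over $v$, we bound the first term of (D.1) by $6\nu\tilde\ell_i\|w\|$ in absolute value.

### D.3 The noise term

Let $\theta_1\ge\dots\ge\theta_{n-1}$ be the eigenvalues of $G'$. Let $P_k$ project onto its first $k$ eigenvectors, chosen as a function of $G'$. With the conventions $P_0=0$, $\phi(\theta_0)=1$ and $\phi(\theta_n)=0$,
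$$\phi(G')=\sum_{k=0}^{n-1}\big(\phi(\theta_k)-\phi(\theta_{k+1})\big)P_k$$
is a convex combination. So the second term of (D.1) is at most $\max_k|S_k|$ in absolute value, where $S_k=\langle z_i,X'^\top P_kw\rangle$.

Condition on the other samples, on the event $\Omega_i$. For any $v$, expanding the square gives
$$\begin{aligned}\|\Sigma_i^{1/2}X'^\top v\|^2&\le\sigma^2\|\bar X'^\top v\|^2+C\sigma^3\sqrt n\,\|\bar X'^\top v\|\|v\|+(h+C\sigma^2\sqrt n)^2\|v\|^2\\&\le\sigma^2\big(\|\bar X'^\top v\|+C\sqrt\nu\|v\|\big)^2+h^2\|v\|^2.\end{aligned}$$
Let $\|v\|_*^2=v^\top(G'+\nu I)v$. By (A.1) and (A.2), $\big|\|v\|_*-\|\bar X'^\top v\|\big|\le3\sqrt\nu\|v\|$. Each $P_k$ contracts both $\|\cdot\|$ and $\|\cdot\|_*$. Therefore each $S_k$ is $V$-sub-Gaussian, if the constant in $V$ is large enough.

Now let
$$T_k=\sigma^2\|P_kw\|_*^2+(\sigma^2\nu+h^2)\|P_kw\|^2.$$
This sequence is nondecreasing, and $T_{n-1}\le CV$. By orthogonality, $S_k-S_l$ is $C|T_k-T_l|$-sub-Gaussian.

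Split the indices into at most $1+1/\eta$ intervals, on each of which $T_k$ varies by at most $\eta T_{n-1}$. In the metric $|T_k-T_l|^{1/2}$, such an interval has covering number at most $1+\eta T_{n-1}/\epsilon^2$ at scale $\epsilon$. By Dudley's tail inequality (Vershynin, 2018, Theorem 8.1.6), the oscillation of $S_k$ on it exceeds $C(1+t)\sqrt{\eta V}$ with probability at most $2e^{-t^2}$.

Choose $\eta=c/t^4$, so that this threshold is at most $\sqrt V/t$. Using one index from each interval,
$$\mathbb P\big(\max_k|S_k|>t\sqrt V\big)\le Ct^4\big(e^{-(t-1/t)^2/2}+e^{-t^2}\big)\le Ct^4e^{-t^2/2}.\qquad∎$$

## Appendix E. Proof of Theorem 3.1

Let $\chi=n_{\min}\Delta^2/\nu$. Set $\eta=K/\chi$ in case (H) and $\eta=1/\chi$ in case (V). Then $\eta\to0$, and we put $\epsilon=\sqrt\eta$. All $o(1)$ terms are uniform over points and clusters. Constants may depend on the $k$-means approximation factor.

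### E.1 The embedding

Work on $\Omega$. Since $Y$ has rank at most $K$, Weyl's inequality gives $|\lambda_{K+1}|\le\nu$. Thus $A=\hat X\hat X^\top=(G-\lambda_{K+1}I)_+$ is covered by Theorem 2.4. Moreover $\|A-YY^\top\|\le2\nu$, so
$$\big|\|\hat X^\top v\|-\|\bar X^\top v\|\big|\le3\sqrt\nu\|v\|\quad\text{for all }v.$$

Let $m_a$ be the mean of the $\hat x_j$ over $\mathcal C_a$, and let $N$ have rows $N_j=\hat x_j-m_{y_j}$. Then $N=(I-Q)\hat X$, where $Q$ projects onto the vectors that are constant on clusters. Since $\bar X^\top(I-Q)=0$, we have
$$\|N\|^2\le9\nu,\qquad\|N\|_F^2\le9K\nu,\qquad D_{ab}:=\|m_a-m_b\|=(1+o(1))\Delta_{ab}.$$
Let $D=\min_{a\ne b}D_{ab}$.

In case (V) we need a better bound for the submatrices $N_S$ with rows in $S$. The law of $NN^\top$ is invariant under rotations $O$ of the range of $I-Q$. For fixed $N$, the function $O\mapsto\|(ON)_S\|_F$ is $\|N\|$-Lipschitz in the Frobenius norm. Under Haar measure its mean square is at most $K\|N\|^2|S|/(n-K)$. It deviates from its mean by $u\|N\|$ with probability at most $2e^{-c(n-K)u^2}$ (Vershynin, 2018, Theorem 5.2.7).

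A union bound over the $2^n$ subsets shows that on $\Omega$, except with probability $Ce^{-n}$,
$$\|N_S\|_F^2\le C\nu(1+K|S|/n)\quad\text{for all }S\subseteq[n].\tag{E.1}$$
In case (V) we assume (E.1) from now on.

### E.2 The error with oracle centers

For $i\in\mathcal C_a$ and $b\ne a$, let $B_{ib}$ be the event
$$\langle N_i,m_b-m_a\rangle\ge(1/2-2\epsilon)D_{ab}^2.$$
Let $w'$ and $w''$ be the uniform probability vectors on $\mathcal C_a\setminus\{i\}$ and on $\mathcal C_b$. Put $w=w''-w'$. Since $\hat X^\top w'=m_a-N_i/(n_a-1)$,
$$(Aw)_i-w'^\top Aw=\frac{n_a}{n_a-1}\Big(\langle N_i,m_b-m_a\rangle+\frac{\|N_i\|^2}{n_a-1}\Big).$$
On $B_{ib}$ this is at least $(1/2-o(1))\Delta_{ab}^2$. Also
$$w'^\top Aw=\langle\mu_a+Z_0^\top w',Y^\top w\rangle+O(\nu/n_{\min})=\langle\mu_a,X^\top w\rangle+o(\Delta_{ab}^2).$$

Apply Theorem 2.4. Taking $v=w'$ shows $\tilde\ell_i\le\|w'\|$, so $\nu\tilde\ell_i\|w\|=o(\Delta^2)$. Moreover $V=(1+o(1))\Delta_{ab}^4/(4\,\mathrm{SNR}_{ab})$. From $\nu\ge n\sigma^2+\sqrt nh$ we get
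$$\mathrm{SNR}_{ab}\ge c\chi\,\frac n{n_{\min}}\cdot\frac{\Delta_{ab}^2}{\Delta^2}\gg K\frac{\Delta_{ab}^2}{\Delta^2}.$$
Hence $\mathbb P(\Omega\cap B_{ib})\le e^{-(1-o(1))\mathrm{SNR}_{ab}/2}$. The same lower bound on $\mathrm{SNR}_{ab}$ absorbs the sum over $b$ and the weights in
$$J_*=\sum_i\sum_{b\ne y_i}D_{y_ib}^2\,1_{B_{ib}}.$$
We obtain
$$\mathbb E[J_*1_\Omega]\le n\Delta^2e^{-(1-o(1))\mathrm{SNR}/2}.\tag{E.2}$$

### E.3 The seeds

We show that, after relabeling, seed $a$ is within $D/4$ of $m_a$ for every $a$.

In case (H), the $k$-means solution $(\hat c,\hat y)$ has cost at most $C\|N\|_F^2$. So $\sum_j\|m_{y_j}-\hat c_{\hat y_j}\|^2\le CK\nu$. Each $m_a$ therefore has a center within $C\sqrt{K\nu/n_a}=o(D)$, and these $K$ centers are distinct.

In case (V), call $j$ *bad* if $\|N_j\|>D/50$. By (E.1) and $K\nu/n=o(D^2)$, there are at most $C\nu/D^2=o(n_{\min})$ bad points. This is fewer than $n_0$. Every good point has $r_j\le D/25$, so all points with a larger radius are discarded.

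The ball of a retained point contains a good point. So each retained point lies within $3D/50$ of some $m_a$. Each cluster also retains a good point. The $K$ balls of radius $3D/50$ around the $m_a$ are farther apart than their diameters, so farthest-first traversal picks one point in each.

### E.4 Lloyd's iterations

The following contraction argument is in the manner of Lu and Zhou (2016). Define $J(\hat y)=\sum_jD_{y_j\hat y_j}^2$, with $D_{aa}=0$.

Suppose $\hat y$ is the nearest-center assignment for centers within $D/4$ of the $m_a$. Each misassigned $j$ then has $\|N_j\|\ge D_{y_j\hat y_j}/4$. So the misassigned set $S$ satisfies $|S|D^2\le J\le16\|N_S\|_F^2$. Using $\|N\|_F^2\le9K\nu$ in case (H) and (E.1) in case (V), we get
$$J\le C\eta\,n_{\min}D^2.\tag{E.3}$$

Let $\hat c_b=m_b+\zeta_b$ be the centroid of the estimated cluster $\hat{\mathcal C}_b$. This cluster has at least $n_{\min}/2$ points. Let $J_b$ be its contribution to $J$. Since the rows of $N$ sum to zero over $\mathcal C_b$,
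$$\|\zeta_b\|\le\frac2{n_{\min}}\Big(\frac{J_b}D+\|N\|\,|\hat{\mathcal C}_b\triangle\mathcal C_b|^{1/2}\Big).$$
Squaring and summing over $b$,
$$\sum_b\|\zeta_b\|^2\le\frac{8J}{n_{\min}}\cdot\frac{J+18\nu}{n_{\min}D^2}\le\frac{C\eta J}{n_{\min}}\le C\eta^2D^2.\tag{E.4}$$
In particular $\|\zeta_b\|\le\epsilon D$ for large $n$. So (E.3) holds at every iteration.

If the next assignment sends $i\in\mathcal C_a$ to $b\ne a$, then
$$\langle N_i,\hat c_b-\hat c_a\rangle\ge\tfrac12\big(\|m_a-\hat c_b\|^2-\|\zeta_a\|^2\big)\ge(1/2-\epsilon)D_{ab}^2.$$
So either $B_{ib}$ occurs, or $\langle N_i,\zeta_b-\zeta_a\rangle\ge\epsilon D_{ab}^2$. In the second case $D_{ab}^2\le2\sum_k\langle N_i,\zeta_k\rangle^2/(\epsilon D)^2$. Summing over $i$ and using (E.4),
$$J_{\rm next}\le J_*+\frac{2\|N\|^2}{\epsilon^2D^2}\sum_k\|\zeta_k\|^2\le J_*+\frac C\chi J\le J_*+\frac J8.$$

After $\lceil\log n\rceil$ iterations, $J\le\frac87J_*+D^2/2$. A nonzero $J$ is at least $D^2$, so $J\le3J_*$. Thus $n\mathcal M(\hat y,y)\le3J_*/D^2$, and (E.2) gives the bound on the risk. Exact recovery follows from $\mathbb P(\mathcal M>0)\le n\,\mathbb E\mathcal M$. ∎

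## Appendix F. Proof of Theorem 3.2

The upper bound follows from Theorem 3.1, since $\mathrm{SNR}\ge(1-o(1))S_*$ throughout $\Theta$. For the lower bound we adapt the Gaussian-prior argument of Ndaoud (2022) to unequal clusters.

**Reduction to one label.** Fix a labeling $y^0$ with sizes $n_1,\dots,n_K$. Fix a subset $T$ of its first cluster with $|T|=\lceil n_1/S_*\rceil=o(n_1)$. Redraw the labels in $T$ independently and uniformly from $\{1,2\}$.

Given an estimator $\hat y$, let $\tilde y$ be its relabeling closest to $y^0$. Suppose $n\mathcal M(\hat y,y)\le|T|$. Then the relabeling closest to $y$ is within $2|T|$ of $y^0$, and every other relabeling is at distance at least $n_1-4|T|$ from $y^0$. So $\tilde y$ is the relabeling closest to $y$. In all cases, therefore,
$$n\mathcal M(\hat y,y)\ge|\{i\in T:\tilde y_i\ne y_i\}|.$$
Since $S_*\gg n/n_1$, we have $|T|/n=e^{-o(S_*)}$. It suffices to bound the error in testing one label $y_i$ when all the others are revealed. We place $\mu_3,\dots,\mu_K$ far from the origin and from each other.

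**Case $d\le\sqrt{n_1}\,\Delta^2$.** Here $S_*\sim\Delta^2/4$. Fix $\mu_1$ and $\mu_2$ at distance $\Delta$. The testing error is at least $\mathbb P(N(0,1)>\Delta/2)=e^{-(1+o(1))S_*/2}$.

**Case $d>\sqrt{n_1}\,\Delta^2$.** Fix $\epsilon\in(0,1)$. Let $\varsigma=1/n_1+1/n_2$ and $\vartheta=(1+\epsilon)\Delta^2/(d\varsigma)$. Draw $\mu_a\sim N(0,\vartheta I_d/n_a)$ independently for $a=1,2$. Since $d\gg S_*$, the separation constraint fails with probability at most $2e^{-c_\epsilon d}$, which is negligible on the scale $e^{-S_*}$.

Given the other samples and their labels, the law of $x_i$ under $y_i=a$ is $N(\tilde\mu_a,(1+v_a)I_d)$. Call its density $p_a$. The posterior means $\tilde\mu_a$ are independent centered Gaussian vectors, and
$$v_a\sim\frac{\vartheta}{(1+\vartheta)n_a},\qquad\mathbb E\|\tilde\mu_1-\tilde\mu_2\|^2\sim\frac{d\varsigma\vartheta^2}{1+\vartheta}\le4(1+\epsilon)^2S_*,\qquad dv_a^2\le C\varsigma S_*=o(S_*).$$

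Let $p_0$ be the density of $N((\tilde\mu_1+\tilde\mu_2)/2,I_d)$, and let $x\sim p_0$. A direct calculation shows that, conditionally on the $\tilde\mu_a$, the variable $\log(p_a/p_0)(x)$ has
$$\text{mean}\ \ge-\frac{\|\tilde\mu_1-\tilde\mu_2\|^2}8-\frac{dv_a^2}4,\qquad\text{variance}\ \le\|\tilde\mu_1-\tilde\mu_2\|^2+dv_a^2.$$
By Jensen's inequality, the Bayes error satisfies
$$\tfrac12\,\mathbb E\!\int\min\{p_1,p_2\}\ge\tfrac12\exp\Big(\mathbb E\min_a\log\frac{p_a}{p_0}(x)\Big)\ge\exp\Big(-\frac{(1+\epsilon)^2+o(1)}2\,S_*\Big).$$
Letting $\epsilon\to0$ completes the proof. ∎
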